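# A Reliable and Efficient Defeaturing Error Estimator for Arbitrary Positive and Negative Dirichlet Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defeaturing replaces a computational domain by a simpler one, and an a posteriori estimator should tell how much accuracy is lost. For Dirichlet features, the existing explicit estimators are upper bounds only, and they require negative, isotropic, separated Lipschitz features. We construct an estimator that bounds the error from above and from below for positive and negative Dirichlet features of any shape, size, number and mutual distance. It is evaluated by three explicit sweeps through a dyadic tree, and no linear system is solved. First, we prove reliability and efficiency, up to data oscillation, on every tree that resolves the boundary. Second, we prove that for an arbitrary compact Dirichlet set the estimator becomes equivalent to the error as the tree is refined. For Poisson's equation and linear elasticity in a cube, the constants of this equivalence depend only on the dimension and the material. Finally, we derive goal-oriented bounds, treat Stokes flow and planar Neumann holes of any aspect ratio, and show that no sum of feature-wise indicators is reliable and efficient uniformly in the number of features.

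## 1. Introduction

Engineering geometries contain holes, slots and protrusions on many scales. Meshing all of them is expensive, so analysts remove those that they believe to be irrelevant. This step is called defeaturing. To check it, one must estimate the resulting error from the solution on the simplified domain.

Functional a posteriori estimates, as in Repin and Sauter [17], bound modeling errors in terms of auxiliary fields that have to be supplied. Buffa, Chanon and Vázquez [7] introduced explicit estimators made of integrals over the feature boundary, and proved them reliable and efficient for a Neumann feature. Antolín and Chanon [2] extended them to several features, linear elasticity and Stokes flow. Weder and Buffa [19] obtained reliable estimators for negative Dirichlet features in Poisson problems. In [20], they covered elasticity, Stokes flow, several features and, through the dual-weighted residual method [3], linear quantities of interest (QoIs).

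The paper [20] is our starting point. It closes with two open problems: a lower bound for the error caused by Dirichlet features, and a theory for positive Dirichlet features. Its upper bounds also assume isotropic, separated Lipschitz features, which excludes slits, wires and dense clusters.

The main obstacle is screening. The influence of a piece of Dirichlet boundary depends on how much Dirichlet boundary surrounds it, on every scale. This is the effect behind the "strange term" of Cioranescu and Murat [10]. We show in Proposition 6.1 that it prevents all feature-wise estimators, including those of [20], from being uniformly efficient.

We make three contributions. First, we give an explicit estimator that accounts for screening, and prove that it is reliable and efficient for positive and negative Dirichlet features together (Theorem 3.2). This addresses both open problems. Second, we remove all assumptions on the features: the equivalence holds in the limit of refinement for every compact Dirichlet set, with constants that do not depend on that set (Theorem 3.3). Third, we carry the result over to QoIs, planar Neumann holes, elasticity and Stokes flow.

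Several ingredients are borrowed. We use the multilevel description of $H^1$ due to Bramble, Pasciak and Xu [6] and Oswald [16]. Kornhuber and Yserentant [14] and Hackbusch and Sauter [12] adapted multilevel methods to domains that the coarse grids do not resolve; their uniform bounds rest on geometric conditions. Operator-dependent prolongations go back to Alcouffe et al. [1]. Capacities were computed by series and parallel laws on trees by Benjamini and Peres [4], and our upward and downward passes resemble the multiscale smoother of Chou, Willsky and Benveniste [9]. For negative features the error is a trace norm; see Tyulenev [18] for the results known on thick sets and for a description on general compact sets with a loss of integrability. A special case of our Lemma B.2 is a discrete relative of the capacitary Hardy inequality of Chen et al. [8], which we do not use. The new elements are the recursion (2.3) on overlapping hat functions and Lemma B.2, which makes it accurate for every geometry.

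Section 2 introduces the setting and the sweeps. Sections 3, 4 and 5 treat Poisson's equation, linear elasticity and Stokes flow. Section 6 works out two examples, and Section 7 concludes. The norm equivalences behind the estimator are proved in Appendices A and B.

## 2. Preliminaries

We write $A\lesssim B$ if $A\le cB$, and $A\simeq B$ if also $B\lesssim A$. Each result states what $c$ depends on. The norms of $H^1(\mathbb R^n)$, $H^1(D)$ and $L^2(\omega)$ are $\|\cdot\|_1$, $\|\cdot\|_{1,D}$ and $\|\cdot\|_{0,\omega}$.

### 2.1. Domains, boundaries, and features

Let $n\ge2$. Let $D\subset\mathbb R^n$ be a bounded Lipschitz domain and $K\subset\overline D$ **any compact set**. The exact problem has Dirichlet conditions on $K$ and Neumann conditions on $\partial D\setminus K$. The exact domain is $\Omega=D\setminus K$.

The defeatured solution will enter only as a function $u_0\in H^1(D)$. Typically it solves the same problem with a simpler set $K_0$ in place of $K$. Then $K\setminus K_0$ consists of the negative features and $K_0\setminus K$ of the positive ones. It may also be a finite element approximation.

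Two choices of $D$ are of interest.

1. $D$ is a fixed simple domain that contains both geometries, such as the unit cube with $\partial D\subset K$. The features are arbitrary, and the error is measured on all of $D$.
2. $D=\Omega$ is Lipschitz and $K$ is its Dirichlet boundary. The error is measured on $\Omega$ alone, as in [19, 20], and Neumann features may be present too.

Let $C_D$ be the norm of an extension operator $H^1(D)\to H^1(\mathbb R^n)$. In the first case it does not depend on the features. In the second it is controlled by the uniformity constants of Jones [13], which do not deteriorate when uniformly Lipschitz, well separated features become small or numerous.

### 2.2. Functional spaces and operators

Let $W$ be the closure of $C_c^\infty(\mathbb R^n\setminus K)$ in $H^1(\mathbb R^n)$, and let $V=\{w|_D:w\in W\}$. A function in $H^1(\mathbb R^n)$ that vanishes on the Lipschitz domain $D$ belongs to $H^1_0(\mathbb R^n\setminus\overline D)\subset W$. Hence every $H^1$ extension of an element of $V$ lies in $W$. It follows that $V$ is closed, and that for $d\in H^1(\mathbb R^n)$ and $r\in V'$,

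$$
\operatorname{dist}(d|_D,V)\le\operatorname{dist}(d,W)\le C_D\operatorname{dist}(d|_D,V),\qquad \|r\|_{W'}\le\|r\|_{V'}\le C_D\|r\|_{W'}. \tag{2.1}
$$

For $j\ge0$, let $\ell_j=2^{-j}$ and $\mathcal N_j=\ell_j\mathbb Z^n$. A *node* is a pair $\nu=(j,x)$ with $x\in\mathcal N_j$, and we write $\ell_\nu=\ell_j$. It has the multilinear hat function $\phi_\nu=\phi_{j,x}$, the *patch* $\omega_\nu=x+\ell_j(-1,1)^n$ and the *core* $x+\ell_j[-\frac12,\frac12]^n$. For $v:\mathcal N_j\to\mathbb R$ and $w\in H^1(\mathbb R^n)$, set

$$
|v|_j^2=\ell_j^{n-2}\sum_x v(x)^2,\qquad I_jv=\sum_x v(x)\phi_{j,x},\qquad A_\nu w=(A_jw)(x)=\ell_j^{-n}\int w\,\phi_{j,x}.
$$

For $y\in\mathcal N_j$ and $x\in\mathcal N_{j-1}$, let $P(y,x)=\phi_{j-1,x}(y)$. Prolongation and restriction are

$$
(Pv)(y)=\sum_xP(y,x)v(x),\qquad (Rv)(x)=2^{-n}\sum_yP(y,x)v(y).
$$

Both are weighted averages, and the nonzero weights of $R$ are at least $4^{-n}$. We have $I_jP=I_{j-1}$ and $RA_j=A_{j-1}$. Grid functions of level $-1$ are zero by convention.

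**Definition 2.1.** A finite set $\mathcal C$ of nodes is an *$M$-cover* of $K$ if its cores meet $K$ and cover $K$, and no point lies in more than $M$ of its patches. It is *$\Lambda$-resolving* if

$$
\ell_\nu^{n-2}|A_\nu w|^2\le\Lambda\|\nabla w\|_{0,\omega_\nu}^2\qquad\forall\,\nu\in\mathcal C,\ w\in W. \tag{2.2}
$$

The *uniform cover* $\mathcal C_J$ consists of all nodes of level $J$ whose core meets $K$. It is a $2^n$-cover.

A cover may use different levels for different features. Condition (2.2) involves only the scale of the cover, and it does not restrict the distances between features.

**Lemma 2.2.** Suppose that for each $\nu\in\mathcal C$ the projection of $K\cap\omega_\nu$ onto some coordinate hyperplane has measure at least $\theta\ell_\nu^{n-1}$. Then (2.2) holds with $\Lambda=c(n)/\theta$.

*Proof.* Let $w\in C_c^\infty(\mathbb R^n\setminus K)$, and let $S$ be the part of $\omega_\nu$ that lies over the projection. On each segment of $S$ in the direction of projection, $w$ has a zero. Hence $\|w\|_{0,S}\le2\ell_\nu\|\nabla w\|_{0,\omega_\nu}$. Poincaré's inequality for $w-A_\nu w$ now gives $|S||A_\nu w|^2\lesssim\ell_\nu^2\|\nabla w\|^2_{0,\omega_\nu}$, and $|S|\ge\theta\ell_\nu^n$. ∎

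In the plane, $\Lambda$ is therefore an absolute constant once each core meets a component of $K$ of diameter at least $\ell_\nu$. In three dimensions, $\Lambda$ is bounded if each core meets a shape-regular triangle in $K$ of diameter at least $\ell_\nu$.

### 2.3. Three sweeps

Let $\mathcal C$ be any finite set of nodes, and let $J$ be its highest level. We call its elements *marked*.

**The geometry sweep.** Set $\bar\rho_j=\rho_j=\tau_j=s_j=0$ for $j>J$. For $j=J,\dots,0$, define

$$
\bar\rho_j=R\tau_{j+1},\qquad
\rho_j(x)=\begin{cases}1,&(j,x)\in\mathcal C,\\ \bar\rho_j(x),&\text{otherwise},\end{cases}\qquad
\tau_j=\frac{4\rho_j}{1+3\rho_j},\qquad s_j=\tfrac34\tau_j. \tag{2.3}
$$

All these numbers lie in $[0,1]$. One may think of $3\ell_j^{n-2}\rho_j(x)$ as the capacity of $K$ near $x$ at scale $\ell_j$. The restriction connects conductors in parallel, and the map $\rho\mapsto\tau$ adds a resistor in series.

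**The boundary sweep.** Let numbers $d_\nu$, $\nu\in\mathcal C$, be given. Set $m_j(x)=d_\nu$ at marked nodes and $m_j(x)=0$ where $\rho_j(x)=0$. Elsewhere define $m_j$, from fine to coarse, by $\rho_jm_j=R(\tau_{j+1}m_{j+1})$. Then compute, from coarse to fine,

$$
U_j=(1-s_j)PU_{j-1}+s_jm_j,\qquad \mathcal E_B^2=\sum_{j=0}^J\big|s_j(m_j-PU_{j-1})\big|_j^2. \tag{2.4}
$$

We write $U=I_JU_J$.

**The residual sweep.** Let $r\in H^{-1}(\mathbb R^n)$. Set $r_j(x)=r(\phi_{j,x})$ for $j\ge J$, and

$$
r_{j-1}(x)=\sum_yP(y,x)\big(1-s_j(y)\big)r_j(y),\qquad \mathcal E_R^2=\sum_{j\ge0}\ell_j^{2-n}\sum_xr_j(x)^2. \tag{2.5}
$$

Call a node *active* if $\rho_j(x)>0$. A marked node activates at most $2^n$ nodes on each coarser level. The recursions need to be run only at active nodes, with a bounded number of operations at each. At inactive nodes, $r_j(x)=r(\phi_{j,x})$. Level $j$ contributes $O(\ell_j)$ to the sum of these last terms when $r$ is an $L^2$ function plus an $L^2$ density on a Lipschitz surface, so that series converges geometrically.

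The sweeps estimate two variational quantities. Put

$$
\Pi(w)=\sum_{\nu\in\mathcal C}\ell_\nu^{n-2}|A_\nu w-d_\nu|^2,\qquad \|w\|_{\mathcal C}^2=\|w\|_1^2+\sum_{\nu\in\mathcal C}\ell_\nu^{n-2}|A_\nu w|^2.
$$

**Theorem 2.3.** For every finite set of nodes $\mathcal C$, with constants depending only on $n$:

(a) $\|U\|_1^2+\Pi(U)\lesssim\mathcal E_B^2\lesssim\|w\|_1^2+\Pi(w)$ for all $w\in H^1(\mathbb R^n)$;

(b) $\mathcal E_R\simeq\sup_{w\ne0}r(w)/\|w\|_{\mathcal C}$, where the supremum is over $H^1(\mathbb R^n)$.

The proof is given in Appendix B.

## 3. Defeaturing Poisson's equation

Let $g\in H^1(D)$, $f\in L^2(D)$ and $h\in L^2(\partial D)$. The exact solution $u\in g+V$ satisfies

$$
a(u,v):=\int_D\nabla u\cdot\nabla v=\mathfrak f(v):=\int_Dfv+\int_{\partial D}hv\qquad\forall v\in V. \tag{3.1}
$$

Besides symmetry, we use only the properties

$$
|a(v,w)|\le\alpha_1\|v\|_{1,D}\|w\|_{1,D}\ \text{ on }H^1(D),\qquad a(v,v)\ge\alpha_0\|v\|_{1,D}^2\ \text{ on }V. \tag{3.2}
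$$

We assume that $K$ contains a fixed open part $\Gamma_D$ of $\partial D$. Then $\alpha_0>0$ depends only on $D$ and $\Gamma_D$.

Given $u_0\in H^1(D)$, the defeaturing error is $e=u-u_0$. It has two sources:

- the *boundary error*, any $d\in H^1(\mathbb R^n)$ with $d|_D-(g-u_0)\in V$;
- the *residual*, any $r\in H^{-1}(\mathbb R^n)$ with $r(w)=\mathfrak f(w|_D)-a(u_0,w|_D)$ for $w\in W$.

Suppose that $u_0$ solves the defeatured problem with the same data. If all features are negative Dirichlet features, we may take $r=0$. If all are positive, we may take $d=0$. For a single positive feature $F$, attached along the simplified boundary $\gamma_0$, we may take

$$
r(w)=\int_F(fw-\nabla g\cdot\nabla w)-\int_{\gamma_0}\partial_nu_0\,w
$$

whenever the normal derivative is square integrable.

### 3.1. Energy-norm estimates

We begin with a standard splitting.

**Lemma 3.1.** We have $\|e\|_{1,D}\simeq\operatorname{dist}(d,W)+\|r\|_{W'}$, with constants depending only on $\alpha_0,\alpha_1,C_D$.

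*Proof.* We have $e\in d|_D+V$ and $r=a(e,\cdot)$ on $V$. This bounds $\operatorname{dist}(d|_D,V)$ and $\|r\|_{V'}$ by multiples of $\|e\|_{1,D}$. Conversely, let $e'\in d|_D+V$. Testing with $e-e'\in V$ gives $\alpha_0\|e-e'\|_{1,D}\le\|r\|_{V'}+\alpha_1\|e'\|_{1,D}$. Minimize over $e'$ and apply (2.1). ∎

Let $\mathcal C$ be a cover of $K$. Let $d_\nu$ be $A_\nu d$ or an approximation of it, such as an average of $d$ over $K\cap\omega_\nu$. We define the estimator and the oscillation by

$$
\mathcal E(u_0)=\mathcal E_B+\mathcal E_R,\qquad \operatorname{osc}(u_0)=\operatorname{osc}_B+\operatorname{osc}_R,
$$

$$
\operatorname{osc}_B^2=\sum_{\nu\in\mathcal C}\Big(\|\nabla d\|_{0,\omega_\nu}^2+\ell_\nu^{n-2}|A_\nu d-d_\nu|^2\Big),\qquad \operatorname{osc}_R^2=\sum_{\nu\in\mathcal C}\|r\|_{H^{-1}(\omega_\nu)}^2.
$$

**Theorem 3.2.** Let $\mathcal C$ be a $\Lambda$-resolving $M$-cover of $K$. Then, for every $u_0\in H^1(D)$,

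$$
\|u-u_0\|_{1,D}\lesssim\mathcal E(u_0)+\operatorname{osc}(u_0),\qquad \mathcal E(u_0)\lesssim\|u-u_0\|_{1,D}+\operatorname{osc}(u_0).
$$

The constants depend only on $n,M,\Lambda,\alpha_0,\alpha_1$ and $C_D$.

*Proof.* We first construct a cutoff. Choose $\chi_\nu\in C_c^\infty(\omega_\nu)$ with values in $[0,1]$, equal to one near the core, and with $|\nabla\chi_\nu|\lesssim\ell_\nu^{-1}$. Order $\mathcal C$ by decreasing patch size, and set

$$
\theta_\nu=\chi_\nu\prod_{\nu'<\nu}(1-\chi_{\nu'}),\qquad \chi=\sum_\nu\theta_\nu=1-\prod_\nu(1-\chi_\nu).
$$

Then $|\nabla\theta_\nu|\lesssim\ell_\nu^{-1}$. Since $\chi=1$ near $K$, we have $(1-\chi)w\in W$ for every $w\in H^1(\mathbb R^n)$. Put $q_\nu(w)^2=\|\nabla w\|_{0,\omega_\nu}^2+\ell_\nu^{n-2}|A_\nu w|^2$. Poincaré's inequality and the bounded overlap give

$$
\ell_\nu^{-1}\|w\|_{0,\omega_\nu}+\|\theta_\nu w\|_1\lesssim q_\nu(w),\qquad \|\chi w\|_1^2\lesssim\sum_\nu q_\nu(w)^2\lesssim\|w\|_{\mathcal C}^2. \tag{3.3}
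$$

The function $\widetilde U=U+\chi(d-U)$ lies in $d+W$. Moreover, $\sum_\nu q_\nu(d-U)^2\lesssim\|U\|_1^2+\Pi(U)+\operatorname{osc}_B^2$. By (3.3) and Theorem 2.3(a),

$$
\operatorname{dist}(d,W)\le\|\widetilde U\|_1\lesssim\mathcal E_B+\operatorname{osc}_B. \tag{3.4}
$$

For any $w\in H^1(\mathbb R^n)$, (3.3) yields

$$
r(w)=r\big((1-\chi)w\big)+\sum_\nu r(\theta_\nu w)\lesssim\big(\|r\|_{W'}+\operatorname{osc}_R\big)\|w\|_{\mathcal C}.
$$

By Theorem 2.3(b),

$$
\mathcal E_R\lesssim\|r\|_{W'}+\operatorname{osc}_R. \tag{3.5}
$$

So far we have not used (2.2). Now let $w\in W$. By (2.2),

$$
\Pi(d-w)\lesssim\sum_\nu\|\nabla w\|_{0,\omega_\nu}^2+\operatorname{osc}_B^2\lesssim\|d-w\|_1^2+\operatorname{osc}_B^2,\qquad \|w\|_{\mathcal C}^2\le(1+\Lambda M)\|w\|_1^2.
$$

The two parts of Theorem 2.3 then give

$$
\mathcal E_B\lesssim\operatorname{dist}(d,W)+\operatorname{osc}_B,\qquad \|r\|_{W'}\lesssim\mathcal E_R. \tag{3.6}
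$$

Lemma 3.1 and (3.4)–(3.6) prove the theorem. ∎

Under refinement, both the resolution condition and the oscillation drop out.

**Theorem 3.3.** Let $K$ be arbitrary. Let $\mathcal E^{(J)}(u_0)$ be the estimator on the uniform cover $\mathcal C_J$, with $d_\nu=A_\nu d$. Then

$$
\limsup_{J\to\infty}\mathcal E^{(J)}(u_0)\lesssim\|u-u_0\|_{1,D}\lesssim\liminf_{J\to\infty}\mathcal E^{(J)}(u_0).
$$

The constants depend only on $n,\alpha_0,\alpha_1$ and $C_D$. In particular, if $D=(0,1)^n$ and $\partial D\subset K$, they depend only on $n$.

*Proof.* Let $w\in C_c^\infty(\mathbb R^n\setminus K)$. For large $J$, we have $A_\nu w=0$ for all $\nu\in\mathcal C_J$. Theorem 2.3 then gives $\mathcal E_B\lesssim\|d-w\|_1$ and $r(w)\lesssim\mathcal E_R\|w\|_1$. By density,

$$
\limsup\mathcal E_B\lesssim\operatorname{dist}(d,W),\qquad\|r\|_{W'}\lesssim\liminf\mathcal E_R.
$$

Testing $r$ with the sum of its local Riesz representatives shows that $\operatorname{osc}_R\le2^{n/2}\|r\|_{H^{-1}(\mathbb R^n)}$. If $r\in L^2$, then $\operatorname{osc}_R=O(\ell_J)$. By density, $\operatorname{osc}_R\to0$ for every $r$. Thus (3.5) gives $\limsup\mathcal E_R\lesssim\|r\|_{W'}$.

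Finally, pass to a subsequence along which $\mathcal E_B$ tends to its lower limit and $U$ converges weakly in $H^1$ to some $U^\infty$. This is possible by Theorem 2.3(a), which also shows that $\sum_\nu q_\nu(d-U)^2$ is bounded. By (3.3), $\chi(d-U)$ is bounded in $H^1$ and is $O(\ell_J)$ in $L^2$. So $\widetilde U$ also converges weakly to $U^\infty$. The set $d+W$ is weakly closed, and therefore

$$
\operatorname{dist}(d,W)\le\|U^\infty\|_1\lesssim\liminf\mathcal E_B.
$$

Lemma 3.1 completes the proof. ∎

**Remark 3.4.** Suppose that $K$ is a finite union of Lipschitz hypersurfaces, $d$ is Lipschitz, and $r$ is an $L^2$ function plus an $L^2$ density on such surfaces. Then $\operatorname{osc}(u_0)=O(\max_\nu\ell_\nu^{1/2})$. This remains true if $d_\nu$ is a value or an average of $d$ on $K\cap\omega_\nu$. In that case $\mathcal E_B$ uses only the boundary values of $g-u_0$.

**Remark 3.5.** If $K$ contains solid features, then $\|e\|_{1,D}^2$ is $\|e\|_{1,\Omega}^2$ plus the squared $H^1$ norm of the known function $g-u_0$ on those features. One may instead put only their boundaries into $K$. Then $u$ is continued into the features by solving (3.1) there, and Remark 3.4 applies. To measure the error on $\Omega$ alone, use the second choice of $D$ in Section 2.1.

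### 3.2. Goal-oriented estimates

Let $L\in H^1(D)'$ be a QoI, and let $z\in V$ solve $a(v,z)=L(v)$ for all $v\in V$. Let $z_0\in H^1(D)$ be the defeatured dual solution, or any other approximation of $z$. Define $\mathcal E(z_0)$, $\operatorname{osc}(z_0)$ and the lifting $\widetilde Z$ as above, for the dual problem. Set $u_1=u_0+\widetilde U|_D$ and $z_1=z_0+\widetilde Z|_D$. The *corrected QoI* is

$$
L_1=L(u_1)+\mathfrak f(z_1)-a(u_1,z_1).
$$

**Theorem 3.6.** Under the assumptions of Theorem 3.2, and with the same dependence of the constant,

$$
|L(u)-L_1|\lesssim\big(\mathcal E(u_0)+\operatorname{osc}(u_0)\big)\big(\mathcal E(z_0)+\operatorname{osc}(z_0)\big).
$$

*Proof.* Both $u-u_1$ and $z_1$ lie in $V$. Hence

$$
L(u-u_1)=a(u-u_1,z-z_1)+\mathfrak f(z_1)-a(u_1,z_1).
$$

By Theorem 3.2 and (3.4), $\|u-u_1\|_{1,D}\lesssim\mathcal E(u_0)+\operatorname{osc}(u_0)$. The same holds for $z-z_1$. ∎

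Each factor is equivalent to a true error, up to oscillation. In contrast to [20], the QoI may involve the features.

### 3.3. Neumann holes in the plane

In two dimensions, the stream function turns Neumann holes into Dirichlet features with unknown constant offsets. Let $D\subset\mathbb R^2$ be simply connected. Let $F_1,\dots,F_N$ be simply connected Lipschitz domains with disjoint closures in $D$. Their Lipschitz characters, aspect ratios and distances will not enter the constants.

In this subsection, $\Omega=D\setminus\bigcup_i\overline F_i$ and $K=\partial\Omega$. Let $u$ and $u_0$ solve the Neumann problems in $\Omega$ and $D$ with the same compatible data $f$ and $h$. We assume that $f=0$ in the holes and that $\partial_nu=0$ on their boundaries.

Choose $d\in H^1_0(D)$ with $\nabla^\perp d=\nabla u_0$ in each $F_i$, which is possible because $u_0$ is harmonic there. Choose $\eta_i\in C_c^\infty(D)$ equal to $\delta_{ik}$ near $\overline F_k$. For $c\in\mathbb R^N$, put $d^c=d+\sum_ic_i\eta_i$, and let $\mathcal E_B(c)$ be computed from the numbers $A_\nu d^c$. Define

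$$
\mathcal E_N=\min_c\mathcal E_B(c),\qquad \operatorname{err}^2=\|\nabla(u-u_0)\|_{0,\Omega}^2+\sum_i\|\nabla u_0\|_{0,F_i}^2.
$$

The minimization is a least-squares problem with one unknown per hole.

**Theorem 3.7.** Let $\mathcal C$ be a $\Lambda$-resolving $M$-cover of $K$ such that each $\eta_i$ is constant on each patch. Then $\operatorname{err}\lesssim\mathcal E_N+\operatorname{osc}_B$ and $\mathcal E_N\lesssim\operatorname{err}+\operatorname{osc}_B$. The constants depend only on $M$, $\Lambda$ and $\operatorname{diam}D$.

*Proof.* The field $\nabla u_0-\mathbb 1_\Omega\nabla u$ is orthogonal to $\nabla H^1(D)$. So it equals $\nabla^\perp\psi$ for some $\psi\in H^1_0(D)$ [11]. We have $\|\nabla\psi\|_{0,D}=\operatorname{err}$, and $\psi$ agrees on the holes with some $d^c$.

If $\varphi\in H^1_0(D)$ is constant on each hole, then

$$
\int_D\nabla\psi\cdot\nabla\varphi=\int_\Omega\nabla(u_0-u)\cdot\nabla^\perp\varphi=0.
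$$

Thus $\psi$ has the least Dirichlet integral among the functions in $H^1_0(D)$ that agree with some $d^c$ on the holes.

Each $d^c$ is harmonic in the holes. Replacing a function in $d^c+W$ by $d^c$ in the holes and by zero outside $D$ therefore does not increase its Dirichlet integral. With Friedrichs' inequality, we obtain $\operatorname{err}\simeq\min_c\operatorname{dist}(d^c,W)$. Since $\operatorname{osc}_B$ does not depend on $c$, the claim follows from (3.4) and (3.6). ∎

## 4. Defeaturing the linear elasticity equation

Replace $V$ by $V^n$, let the data be vector-valued, and set

$$
a(\boldsymbol v,\boldsymbol w)=\int_D2\mu\,\boldsymbol\varepsilon(\boldsymbol v):\boldsymbol\varepsilon(\boldsymbol w)+\lambda(\nabla\cdot\boldsymbol v)(\nabla\cdot\boldsymbol w),
$$

with $\mu>0$ and $n\lambda+2\mu>0$. The geometry sweep is unchanged. The other two sweeps are applied to each component, and the squares of the results are added.

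**Theorem 4.1.** Theorems 3.2, 3.3 and 3.6 hold for linear elasticity, with $\alpha_0$ and $\alpha_1$ depending only on $\mu,\lambda,D$ and $\Gamma_D$.

*Proof.* Elements of $V^n$ vanish on $\Gamma_D$. So (3.2) follows from Korn's inequality for the pair $(D,\Gamma_D)$, and Lemma 3.1 applies. The squares of $\operatorname{dist}(\boldsymbol d,W^n)$ and $\|\boldsymbol r\|_{(W^n)'}$ are sums over the components, and the scalar estimates apply to each. ∎

With the first choice of $D$, no Korn constant of the exact domain appears.

## 5. Defeaturing the Stokes equations

Let $a$ be as in Section 4, and let $b(\boldsymbol v,q)=-\int_\Omega q\,\nabla\cdot\boldsymbol v$. Let $Q$ be $L^2(\Omega)$ or its zero-average subspace, and assume that $b$ has an inf-sup constant $\beta>0$ on $V^n\times Q$. The exact solution $(\boldsymbol u,p)\in(\boldsymbol g+V^n)\times Q$ satisfies

$$
a(\boldsymbol u,\boldsymbol v)+b(\boldsymbol v,p)=\mathfrak f(\boldsymbol v),\qquad b(\boldsymbol u,q)=-\int_\Omega f_c\,q\qquad\forall(\boldsymbol v,q)\in V^n\times Q.
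$$

Given $(\boldsymbol u_0,p_0)\in H^1(D)^n\times Q$, use the residual $\boldsymbol r=\mathfrak f-a(\boldsymbol u_0,\cdot)-b(\cdot,p_0)$. Let $\mathcal E_C$ be the norm of the $L^2$ projection of $f_c-\nabla\cdot\boldsymbol u_0$ onto $Q$.

**Theorem 5.1.** Theorems 3.2 and 3.3 hold for the error $\|\boldsymbol u-\boldsymbol u_0\|_{1,D}+\|p-p_0\|_{0,\Omega}$ and the estimator $\mathcal E_B+\mathcal E_R+\mathcal E_C$. The constants depend in addition on $\beta$.

*Proof.* The error bounds $\operatorname{dist}(\boldsymbol d,W^n)$, $\|\boldsymbol r\|_{(W^n)'}$ and $\mathcal E_C$, by continuity and (2.1). Conversely, let $\boldsymbol e'\in\boldsymbol d|_D+V^n$. The pair $(\boldsymbol u-\boldsymbol u_0-\boldsymbol e',\,p-p_0)\in V^n\times Q$ solves a Stokes problem whose data have norm $\lesssim\|\boldsymbol r\|_{(V^n)'}+\mathcal E_C+\|\boldsymbol e'\|_{1,D}$. The stability estimate for saddle point problems [5] and (2.1) then give

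$$
\|\boldsymbol u-\boldsymbol u_0\|_{1,D}+\|p-p_0\|_{0,\Omega}\simeq\operatorname{dist}(\boldsymbol d,W^n)+\|\boldsymbol r\|_{(W^n)'}+\mathcal E_C.
$$

This replaces Lemma 3.1, and the remaining arguments are unchanged. ∎

## 6. Examples

### 6.1. A small internal feature

Ignore the outer boundary, and mark the single node $(J,0)$ with datum $\delta$. Only the nodes $(j,0)$ are active. For $c_j=3\ell_j^{n-2}\rho_j(0)$, the recursion (2.3) becomes the series law $1/c_{j-1}=1/c_j+\ell_j^{2-n}$. Formula (2.4) gives

$$
\mathcal E_B=\frac{|\delta|\sqrt S}{S+\frac13\ell_J^{2-n}},\qquad S=\sum_{j=0}^J\ell_j^{2-n}.
$$

For a feature of size $\epsilon\simeq\ell_J$, this is of order $|\delta||\log\epsilon|^{-1/2}$ if $n=2$, and of order $|\delta|\epsilon^{1/2}$ if $n=3$. These are the scalings that [19, 20] build into their estimator for internal features.

### 6.2. A cloud of features

Call an estimator *feature-wise* if it has the form $(\sum_i\mathcal E_i^2)^{1/2}$, where $\mathcal E_i$ depends only on the defeatured problem and the $i$th feature. The multi-feature estimator of [20] is of this form.

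**Proposition 6.1.** Suppose that a feature-wise estimator is reliable, with a fixed constant, for a single spherical Dirichlet feature in the middle of the unit cube. Then there are geometries with $N$ well separated spherical features on which its effectivity index is at least $cN^{1/3}$.

*Proof.* Let $D=(0,1)^3$, $f=1$ and $g=0$. Place $N=k^3$ balls of radius $\epsilon=1/(100k)$ on a lattice of spacing $1/(2k)$ inside $[\frac14,\frac34]^3$. There $u_0\ge c_0>0$.

If only one ball is present, the error is at most $-c_0$ on its boundary and vanishes on $\partial D$. Its Dirichlet integral outside the ball is then at least $c_0^2$ times the capacity $4\pi\epsilon$. Reliability forces $\mathcal E_i^2\gtrsim\epsilon$, and so $\sum_i\mathcal E_i^2\gtrsim k^2$.

If all balls are present, $u$ is an orthogonal projection of $u_0$ in $H^1_0(D)$. Hence $\|\nabla(u-u_0)\|_{0,D}\le\|\nabla u_0\|_{0,D}$ for every $k$. ∎

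On these geometries, the constants of Theorem 3.2 do not depend on $N$.

## 7. Conclusion

The error caused by removing Dirichlet features is equivalent to an explicit sum over a dyadic tree. This holds for positive and negative features, without assumptions of isotropy or separation. In the limit of refinement it holds without any regularity. The screening between features is captured by the scalar recursion (2.3).

Some limitations remain. We have not evaluated the constants or tested the estimator numerically. Independence of the geometry refers to the error on the background domain; for the error on $\Omega$ alone, the efficiency constant involves an extension constant. The same extension constant enters for Neumann features outside the planar setting of Section 3.3. For Stokes flow, the geometry enters through the inf-sup constant.

## Appendix A. Some results on multilevel decompositions

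In both appendices, all constants depend only on $n$. The first lemma is a form of the classical multilevel norm equivalence [6, 16]. We include a proof for our averaging operators.

**Lemma A.1.**

(a) For $w\in H^1(\mathbb R^n)$, we have $\sum_{j\ge0}|A_jw-PA_{j-1}w|_j^2\lesssim\|w\|_1^2$.

(b) Let $(w_j)_{j\ge0}$ be grid functions, let $v_j=w_j-Pw_{j-1}$, and suppose that $\sum_j|v_j|_j^2<\infty$. Then $I_jw_j$ converges in $H^1(\mathbb R^n)$ to a function $w$, and

$$
\|w\|_1^2+\sum_j|A_jw-w_j|_j^2\lesssim\sum_j|v_j|_j^2.
$$

If $w_j=A_j\tilde w$ for some $\tilde w\in H^1(\mathbb R^n)$, then $w=\tilde w$.

*Proof.* (a) Jensen's inequality gives $|A_jw|_j\le\ell_j^{-1}\|w\|_{L^2}$, which handles $j=0$. For $j\ge1$, the operator $T_j=A_j-PA_{j-1}$ is local at scale $\ell_j$ and annihilates affine functions. Hence $|T_jw|_j\lesssim\ell_j^{-1}\|w\|_{L^2}$, and by the Bramble–Hilbert lemma $|T_jw|_j\lesssim\ell_j|w|_{H^2}$. Splitting $w$ at frequency $2^j$ gives

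$$
|T_jw|_j^2\lesssim\int\min\big(4^j,4^{-j}|\xi|^4\big)|\hat w(\xi)|^2\,d\xi.
$$

The sum of the weights over $j$ is $\lesssim|\xi|^2$.

(b) Let $\varphi_k=I_kv_k$, so that $I_jw_j=\sum_{k\le j}\varphi_k$. The inverse inequality $\|\varphi_k\|_{H^s}\lesssim2^{k(s-1)}|v_k|_k$ holds for $s=0,\frac34,\frac54$. For $j\le k$, it yields

$$
|(\varphi_j,\varphi_k)_{H^1}|\lesssim\|\varphi_j\|_{H^{5/4}}\|\varphi_k\|_{H^{3/4}}\lesssim2^{-(k-j)/4}|v_j|_j|v_k|_k.
$$

This proves the convergence and the bound on $\|w\|_1$. Next, on $\mathcal N_j$,

$$
A_jw-w_j=\sum_{k>j}A_j\varphi_k+\sum_{k\le j}(A_j\varphi_k-\varphi_k).
$$

For $k>j$, we have $|A_j\varphi_k|_j\le\ell_j^{-1}\|\varphi_k\|_{L^2}\lesssim2^{j-k}|v_k|_k$.

For $k\le j$, the difference $A_j\varphi_k-\varphi_k$ vanishes at the nodes in the interior of a cell of level $k$, since $\varphi_k$ is multilinear there. The boundary of such a cell carries $O(2^{(j-k)(n-1)})$ nodes of level $j$. At each of them, the difference is at most a constant times $2^{k-j}$ times the largest nearby value of $|v_k|$. Therefore $|A_j\varphi_k-\varphi_k|_j\lesssim2^{-(j-k)/2}|v_k|_k$.

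Young's inequality for sequences gives the second bound. The last assertion holds because $I_jA_j\tilde w\to\tilde w$ in $L^2$. ∎

We also use the dyadic Carleson embedding theorem; see, for example, [15].

**Theorem A.2.** Let numbers $\lambda_Q\ge0$ be indexed by the dyadic cubes, and suppose that $\sum_{Q'\subset Q}\lambda_{Q'}\le C|Q|$ for every dyadic cube $Q$. Then, for all $G\in L^2(\mathbb R^n)$,

$$
\sum_Q\lambda_Q\Big(\frac1{|Q|}\int_QG\Big)^2\le4C\|G\|_{L^2}^2.
$$

## Appendix B. The norm equivalences for the sweeps

For $w\in H^1(\mathbb R^n)$ and $x\in\mathcal N_j$, define

$$
\Delta_j(x)=\max_{y:\,P(y,x)>0}\big|(A_{j+1}w)(y)-(A_jw)(x)\big|,\qquad G_j=\ell_j^{n-2}\sum_x\bar\rho_j(1-\bar\rho_j)\Delta_j^2.
$$

Without the weight $\bar\rho_j(1-\bar\rho_j)$, these first-order differences would not be summable over the levels.

**Lemma B.1.** We have $\sum_jG_j\lesssim\|w\|_1^2$.

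*Proof.* Let $\beta_j=\tau_j-\bar\rho_j$. At a marked node, $\beta_j=1-\bar\rho_j$. Elsewhere, $\beta_j=3\bar\rho_j(1-\bar\rho_j)/(1+3\bar\rho_j)$. In both cases,

$$
\beta_j\ge\tfrac34\bar\rho_j(1-\bar\rho_j).
$$

Iterating $\tau_i=\beta_i+R\tau_{i+1}$ gives $\sum_{j\ge i}R^{j-i}\beta_j=\tau_i\le1$. Written out, this says

$$
\sum_{j\ge i}\ell_j^n\sum_{y\in\mathcal N_j}\phi_{i,x}(y)\beta_j(y)\le\ell_i^n\qquad\forall x\in\mathcal N_i.
$$

Let $Q_{j,y}=y+[0,\ell_j)^n$. Summing the last inequality over the vertices $x$ of a dyadic cube of level $i$ shows that the numbers $\beta_j(y)|Q_{j,y}|$ satisfy the hypothesis of Theorem A.2 with $C=2^n$. Cubes of side larger than one follow by additivity.

The averages compared in $\Delta_j(x)$ are taken with probability densities of size $O(\ell_j^{-n})$ supported in $\overline\omega_{j,x}$. Poincaré's inequality in $L^1$ therefore gives

$$
\Delta_j(x)\lesssim\ell_j^{1-n}\int_{\omega_{j,x}}|\nabla w|\lesssim\ell_j\inf_{Q_{j,x}}\mathcal M|\nabla w|,
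$$

where $\mathcal M$ is the Hardy–Littlewood maximal operator. Theorem A.2 and the $L^2$ bound for $\mathcal M$ finish the proof. ∎

The next lemma is the central estimate. It compares the weighted averages $m_j$ of the data with the ordinary averages of any function that nearly matches the data.

**Lemma B.2.** For every $w\in H^1(\mathbb R^n)$,

$$
\sum_j\big|\rho_j(m_j-A_jw)\big|_j^2\lesssim\|w\|_1^2+\Pi(w).
$$

*Proof.* Write $w_j=A_jw$, $v_j=w_j-Pw_{j-1}$ and $t_j=m_j-w_j$. Define

$$
X_j=\ell_j^{n-2}\sum_x\rho_jt_j^2,\qquad H_j=|\rho_jt_j|_j^2,
$$

and let $\Pi_j$ be the part of $\Pi(w)$ that comes from level $j$. We bound $\sum_jH_j$ by making the $X_j$ telescope.

*Step 1: one coarse node.* Fix $j\ge1$ and $x\in\mathcal N_{j-1}$. Let $\mathbb E$ denote the average over $y\in\mathcal N_j$ with weights $2^{-n}P(y,x)$. We abbreviate

$$
\tau=\tau_j(y),\qquad t=t_j(y),\qquad\delta=w_j(y)-w_{j-1}(x),\qquad \xi=t+(1-\tau)\delta,
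$$

$$
\bar\rho=\bar\rho_{j-1}(x),\qquad\bar t=t_{j-1}(x),\qquad\Delta=\Delta_{j-1}(x).
$$

Then $\mathbb E\tau=\bar\rho$, $\mathbb E\delta=0$ and $|\delta|\le\Delta$.

Suppose that $(j-1,x)$ is not marked. The definition of $m_{j-1}$ gives

$$
\bar\rho\,\bar t=\mathbb E[\tau(t+\delta)]=\mathbb E[\tau\xi]+\zeta,\qquad \zeta=\mathbb E[\tau^2\delta]=\mathbb E[(\tau^2-\bar\rho^2)\delta].
$$

We have $\tau\le4^n\bar\rho$. Also $|\tau-\bar\rho|\le\tau(1-\bar\rho)+\bar\rho(1-\tau)$, so $\mathbb E|\tau-\bar\rho|\le2\bar\rho(1-\bar\rho)$. Hence

$$
|\zeta|\lesssim\bar\rho^2(1-\bar\rho)\Delta.
$$

Using $2\bar t\xi-\bar t^2\le\xi^2$ and Young's inequality, we obtain

$$
\bar\rho\,\bar t^2=\mathbb E[\tau(2\bar t\xi-\bar t^2)]+2\bar t\zeta\le\mathbb E[\tau\xi^2]+\tfrac14(\bar\rho\,\bar t)^2+C\bar\rho(1-\bar\rho)\Delta^2.
$$

If $\nu=(j-1,x)$ is marked, then $\rho_{j-1}(x)=1$ and $\bar t=d_\nu-A_\nu w$. So at every $x$,

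$$
\rho_{j-1}\bar t^2-\tfrac14(\rho_{j-1}\bar t)^2\le\mathbb 1_{\nu\in\mathcal C}\,|d_\nu-A_\nu w|^2+\mathbb E[\tau\xi^2]+C\bar\rho(1-\bar\rho)\Delta^2. \tag{B.1}
$$

By concavity, $\mathbb E[\tau(1-\tau)^2]\le\mathbb E[\tau(1-\tau)]\le\bar\rho(1-\bar\rho)$. Therefore

$$
\mathbb E[\tau\xi^2]\le\mathbb E[\tau t^2]+2\,\mathbb E[\tau(1-\tau)t\delta]+\bar\rho(1-\bar\rho)\Delta^2. \tag{B.2}
$$

*Step 2: one level.* Insert (B.2) into (B.1), multiply by $\ell_{j-1}^{n-2}$, and sum over $x$. All sums are finite. We use three identities:

$$
2^{-n}\ell_{j-1}^{n-2}=\tfrac14\ell_j^{n-2},\qquad\sum_xP(y,x)=1,\qquad\sum_xP(y,x)\,\delta=v_j(y).
$$

The last one turns the first-order difference $\delta$ into the multilevel increment $v_j$. The result is

$$
X_{j-1}-\tfrac14H_{j-1}\le\Pi_{j-1}+CG_{j-1}+\ell_j^{n-2}\sum_y\Big(\tfrac14\tau_jt_j^2+\tfrac12\tau_j(1-\tau_j)t_jv_j\Big).
$$

Now $\frac14\tau_j=\rho_j-3\rho_j^2/(1+3\rho_j)\le\rho_j-\frac34\rho_j^2$. So the first part of the last sum is at most $X_j-\frac34H_j$. Since $\tau_j\le4\rho_j$, the second part is at most $2H_j^{1/2}|v_j|_j\le\frac14H_j+4|v_j|_j^2$. Thus

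$$
X_{j-1}-X_j+\tfrac12H_j-\tfrac14H_{j-1}\le\Pi_{j-1}+CG_{j-1}+4|v_j|_j^2.
$$

*Step 3: all levels.* Sum over $j=1,\dots,J+1$. Since $X_{J+1}=H_{J+1}=0$ and $X_0\ge H_0$, we get

$$
\tfrac14\sum_jH_j\le\Pi(w)+C\sum_jG_j+4\sum_j|v_j|_j^2.
$$

Lemmas B.1 and A.1(a) bound the right-hand side. ∎

**Lemma B.3.** Let $\sum_j|b_j|_j^2<\infty$, and define $w_j=(1-s_j)Pw_{j-1}+b_j$ for $j\ge0$. Then

$$
\sum_j\Big(|w_j-Pw_{j-1}|_j^2+|s_jw_j|_j^2\Big)\lesssim\sum_j|b_j|_j^2.
$$

*Proof.* Since $s_j=3\rho_j/(1+3\rho_j)$, completing the square gives the pointwise identity

$$
(w_j-Pw_{j-1})^2+3\rho_jw_j^2=s_j(Pw_{j-1})^2+(1+3\rho_j)b_j^2.
$$

Let $Y_j=3\ell_j^{n-2}\sum_x\rho_jw_j^2$ and $Y_{-1}=0$. By Jensen's inequality and $4Rs_j=3\bar\rho_{j-1}\le3\rho_{j-1}$,

$$
\ell_j^{n-2}\sum_ys_j(Pw_{j-1})^2\le\ell_{j-1}^{n-2}\sum_x4(Rs_j)\,w_{j-1}^2\le Y_{j-1}.
$$

Hence $|w_j-Pw_{j-1}|_j^2+Y_j\le Y_{j-1}+4|b_j|_j^2$. Summing over $j$ bounds the first term. The second follows from $s_jw_j=b_j-(1-s_j)(w_j-Pw_{j-1})$. ∎

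*Proof of Theorem 2.3(a).* Continue (2.4) to all $j>J$, where it reads $U_j=PU_{j-1}$. Then

$$
\mathcal E_B^2=\sum_j|U_j-PU_{j-1}|_j^2.
$$

At a marked node $s_j=\frac34$, and so $|U_j-d_\nu|=\frac13|U_j-PU_{j-1}|$ there. Together with Lemma A.1(b), this gives $\|U\|_1^2+\Pi(U)\lesssim\mathcal E_B^2$.

Now let $w\in H^1(\mathbb R^n)$ and $v_j=A_jw-PA_{j-1}w$. The differences $U_j-A_jw$ satisfy the recursion of Lemma B.3 with

$$
b_j=s_j(m_j-A_jw)-(1-s_j)v_j.
$$

Since $s_j\le3\rho_j$, Lemmas B.2 and A.1(a) give $\sum_j|b_j|_j^2\lesssim\|w\|_1^2+\Pi(w)$. Lemma B.3 then shows that

$$
\sum_j|U_j-PU_{j-1}-v_j|_j^2\lesssim\|w\|_1^2+\Pi(w).
$$

The triangle inequality and Lemma A.1(a) prove the upper bound on $\mathcal E_B$. ∎

*Proof of Theorem 2.3(b).* Define $\Psi_j=I_j$ for $j\ge J$, and $\Psi_{j-1}v=\Psi_j((1-s_j)Pv)$ for $j\le J$. The latter relation also holds for $j>J$, because $s_j=0$ there. By (2.5), $r(\Psi_jv)=\sum_xr_j(x)v(x)$.

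Let $(b_j)$ and $(w_j)$ be related as in Lemma B.3, and let $w$ be the limit given by Lemma A.1(b). For $k\ge J$, we have $I_kw_k=\sum_{j\le k}\Psi_jb_j$. Hence

$$
r(w)=\sum_j\sum_xr_j(x)\,b_j(x). \tag{B.3}
$$

Given $w\in H^1(\mathbb R^n)$, choose $w_j=A_jw$. This corresponds to

$$
b_j=s_jA_jw+(1-s_j)(A_jw-PA_{j-1}w).
$$

Apply Lemma B.2 with all $d_\nu=0$, so that all $m_j=0$. With Lemma A.1(a), it gives $\sum_j|b_j|_j^2\lesssim\|w\|_{\mathcal C}^2$. By (B.3) and the Cauchy–Schwarz inequality, $r(w)\lesssim\mathcal E_R\|w\|_{\mathcal C}$.

Conversely, choose $b_j(x)=\ell_j^{2-n}r_j(x)$ on a finite set of nodes, and $b_j(x)=0$ elsewhere. Then $B=\sum_j|b_j|_j^2$ is a partial sum of $\mathcal E_R^2$, and (B.3) gives $r(w)=B$. Since $s_j=\frac34$ at marked nodes, Lemmas B.3 and A.1(b) give $\|w\|_{\mathcal C}^2\lesssim B$. Hence $B^{1/2}\lesssim\sup_wr(w)/\|w\|_{\mathcal C}$. Taking the supremum over finite sets of nodes completes the proof. ∎
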